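\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=8.7in, textwidth=6.7in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}
\title[Hooks in random plane partitions]{Hooks in random plane partitions and the Hilbert scheme of points}
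\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The torus-fixed points of the Hilbert scheme of $n$ points in $\C^3$ are indexed by the plane partitions of $n$. We prove that at almost all of them the tangent space has dimension $(\kappa+o(1))n^{4/3}$, for an absolute constant $\kappa>0$, and that almost all of them lie on a component of dimension $\gg n^{4/3}$. We deduce this from a limit law for three-dimensional rim hooks. The number of hooks of any fixed shape in a uniformly random plane partition of $n$ is asymptotically normal, with mean and variance asymptotic to positive multiples of $n^{2/3}$. For corners, the mean is asymptotic to $0.7856\ldots\cdot n^{2/3}$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Much is known about large random plane partitions. Cerf and Kenyon \cite{CK} found their limit shape, and Okounkov and Reshetikhin \cite{OR} described the local structure of the surface near each bulk point of that shape. For the uniform measure on the plane partitions of $n$, there are limit laws for statistics with product generating functions, such as the trace (Kamenov and Mutafchiev \cite{KM}) and the largest part (Mutafchiev \cite{Mut}). We consider the three-dimensional analogues of rim hooks, for which no such formula is known. We use them to determine how singular the Hilbert scheme of points in $\C^3$ is at a typical monomial ideal. We begin with the definitions.

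Let $\N=\{1,2,\dots\}$. A {\it plane partition} of $n$ is a set $\omega\subset\N^3$ of $|\omega|=n$ boxes that is closed downwards in the coordinatewise order. The height of its column over $(i,j)$ is $\omega_{ij}$. A {\it shape} is a nonempty difference $C=\nu\setminus\mu$ of plane partitions that is connected through faces, taken up to translation. A translate of $C$ is a {\it removable hook} of $\omega$ if it lies in $\omega$ and its deletion leaves a plane partition. It is an {\it addable hook} if it is disjoint from $\omega$ and its union with $\omega$ is a plane partition. We let $R_C(\omega)$ and $A_C(\omega)$ count the removable and the addable hooks of shape $C$. When $C=\square$ is one box, these are the {\it corners} and the {\it cocorners} of $\omega$.

These numbers occur in algebra and geometry. Identify the box $(i,j,k)$ with $x^{i-1}y^{j-1}z^{k-1}$. The boxes outside $\omega$ then span an ideal $I_\omega$ of $\C[x,y,z]$, which has $A_\square(\omega)$ minimal generators and whose quotient has socle dimension $R_\square(\omega)$. The ideals $I_\omega$ with $|\omega|=n$ are the torus-fixed points of $\Hilb^n(\C^3)$. The description of the tangent space by Ramkumar and Sammartano \cite{RS} amounts to the formula (see Section~\ref{Proofs})
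\begin{equation}\label{hookformula}
T(\omega):=\dim\Hom\bigl(I_\omega,\C[x,y,z]/I_\omega\bigr)=\sum_C A_C(\omega)R_C(\omega).
\end{equation}

In two variables the corresponding dimension is always $2n$, by Fogarty's smoothness theorem \cite{Fogarty}. In three variables it varies widely. It is $3n$ when $\omega$ has one layer, whereas Iarrobino \cite{Iarrobino} found components of dimension $\gg n^{4/3}$. Brian\c{c}on and Iarrobino \cite{BI} conjectured that for $n=\binom{k+2}{3}$ the largest tangent space occurs at $(x,y,z)^k$, where its dimension is
\begin{equation}\label{maximum}
\binom{k+2}{2}\binom{k+1}{2}\sim\frac{(6n)^{4/3}}{4}=2.725\ldots\cdot n^{4/3}.
\end{equation}
This was proved up to a factor $4/3$ in \cite{RS}, and in full by Mackenzie and Rezaee \cite{MR}. These works concern the extreme case and leave the typical size of $T(\omega)$ undetermined. We show that it has the maximal order of magnitude and is concentrated. Below, ``almost all'' means all but a proportion that tends to $0$ as $n\to\infty$.

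\begin{theorem}\label{Main1}
There is a constant $\kappa$, with $0.617<\kappa<2.726$, such that for every $\delta>0$ almost all plane partitions $\omega$ of $n$ have the following two properties.

\smallskip\noindent
(1) We have $|T(\omega)-\kappa n^{4/3}|<\delta n^{4/3}$.

\smallskip\noindent
(2) The point $I_\omega$ lies on an irreducible component of $\Hilb^n(\C^3)$ of dimension at least $0.154\,n^{4/3}$.
\end{theorem}

\begin{remark}
The proof gives $\kappa=\sum_C\rho_C^2$, where the $\rho_C$ are the hook densities in Theorem~\ref{Main2}. We do not know a closed form for this series. The component that contains the reduced subschemes has dimension $3n$, so almost every monomial ideal lies on some other component.
\end{remark}

\begin{example}
Table~\ref{table1} lists the $13$ plane partitions of $4$. For the square, \eqref{hookformula} reads $12=3+3+3+3$, with terms from the box, the two dominoes and the square itself. For the tripod $(x,y,z)^2$, only the box contributes.

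\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|}
\hline
$\omega$ & number & $R_\square(\omega)$ & $A_\square(\omega)$ & $T(\omega)$\\ \hline
line & 3 & 1 & 3 & 12\\
square & 3 & 1 & 3 & 12\\
letter L & 6 & 2 & 4 & 12\\
tripod & 1 & 3 & 6 & 18\\ \hline
\end{tabular}
\medskip
\caption{Corners, cocorners and tangent spaces for $n=4$}\label{table1}
\end{table}
\end{example}

Theorem~\ref{Main1} rests on the distribution of the individual hook counts. For ordinary partitions of $n$, Wilf \cite{Wilf} showed that the mean number of corners is asymptotic to $\sqrt{6n}/\pi$, and Goh and Schmutz \cite{GS} proved asymptotic normality. We obtain the three-dimensional form of both results, for every shape.

\begin{theorem}\label{Main2}
Let $\omega$ be a uniformly random plane partition of $n$. Fix a shape $C$, and let $X$ be $R_C$ or $A_C$.

\smallskip\noindent
(1) There are constants $\rho_C>0$ and $\sigma_X>0$ such that $X$ has mean $\mu_X(n)\sim\rho_C\,n^{2/3}$ and variance $\sigma_X^2(n)\sim\sigma_X^2\,n^{2/3}$. The variable $(X-\mu_X(n))/\sigma_X(n)$ converges in distribution to the standard normal law, and any finitely many of these variables have a jointly Gaussian limit.

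\smallskip\noindent
(2) For corners and cocorners we have
$$
\rho_\square=\frac{1}{(2\zeta(3))^{2/3}}\left(2+\frac{\pi^2}{15}-\frac{18\zeta(3)+3}{2\pi^2}\right)=0.7856\ldots.
$$
\end{theorem}

\begin{remark}
The closest earlier results are due to Boutillier and to Lazag. Boutillier \cite{Bou} proved that pattern counts have Gaussian fluctuations in translation invariant dimer models. Lazag \cite{Lazag1,Lazag2} proved a weak law of large numbers for patterns in plane partitions weighted by $q^{|\omega|}$. His patterns are summed against a compactly supported test function, and he asked about wider classes of test functions. Theorem~\ref{Main2} gives the fluctuations at fixed volume, and it counts hooks on the whole surface, including the edges of the frozen facets and the three unbounded arms of the limit shape.
\end{remark}

\begin{example}
The total Betti numbers of $I_\omega$ are $A_\square$, $A_\square+R_\square-1$ and $R_\square$. For a random monomial ideal of colength $n$ in three variables, they are therefore asymptotically jointly Gaussian, with means asymptotic to $\rho_\square n^{2/3}$, $2\rho_\square n^{2/3}$ and $\rho_\square n^{2/3}$.
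\end{example}

In Section~\ref{Nuts} we work with the weight $q^{|\omega|}$. We derive a central limit theorem for local statistics from the formula of Okounkov and Reshetikhin, and we bound the characteristic function of the volume by means of a product over ordinary hook lengths. In Section~\ref{Proofs} we remove the cutoffs, fix the volume at the saddle point, and sum over shapes.

\section{Nuts and Bolts}\label{Nuts}

Let $q=e^{-\eps}$ with $\eps\to0^+$, and put $\ell:=\log(1/\eps)$. The symbols $\PP$, $\E$ and $\Var$ refer to the probability measure proportional to $q^{|\omega|}$ on all plane partitions. MacMahon's formula $\sum_\omega q^{|\omega|}=\prod_m(1-q^m)^{-m}$ gives
\begin{equation}\label{volume}
\E|\omega|\sim2\zeta(3)\eps^{-3},\qquad \Var|\omega|\sim6\zeta(3)\eps^{-4},\qquad \E|\omega|^4\ll\eps^{-12}.
\end{equation}
An event is {\it negligible} if its probability is $O_N(\eps^N)$ for every $N$.

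Let $\pr(i,j,k):=(j-i,\,k-\frac{i+j}{2})$ be the projection along $(1,1,1)$, and let $\Lambda:=\pr(\Z^3)$. A site $v=(t,h)\in\Lambda$ lies on the {\it slice} $t$, where it has position
$$
x:=h+\tfrac12(|t|+1)\in\HH:=\Z+\tfrac12 .
$$
We place a {\it particle} at $\pr(i,j,\omega_{ij})$ for all $i,j\in\N$, and we let $\eta_v$ be the indicator of a particle at $v$. If $\lambda(t)$ is the partition formed by the $\omega_{ij}$ with $j-i=t$, then the particles on slice $t$ have the positions $\lambda_i(t)-i+\frac12$. A site is {\it excited} if $\eta_v\neq\one_{x<0}$.

Define real numbers $J_t(m)$ by
$$
c_l(t):=\frac{q^{l|t|/2}}{2\sinh(\eps l/2)}\le\frac{q^{l|t|/2}}{\eps l},\qquad
F_t(\theta):=2\sum_{l\ge1}c_l(t)\frac{\sin l\theta}{l},\qquad
e^{iF_t(\theta)}=\sum_{m\in\Z}J_t(m)e^{im\theta},
$$
and put $g_r(u):=e^{-ru/2}(\one_{u>0,\,r\ge0}-\one_{u<0,\,r<0})$. Okounkov and Reshetikhin (Theorem 1 and Corollary 1 of \cite{OR}) proved that for distinct sites
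\begin{equation}\label{kernel}
\E(\eta_{v_1}\cdots\eta_{v_N})=\det\bigl(K(v_i,v_j)\bigr),\qquad
K(v,v'):=\sum_{k\in\HH}g_{t-t'}(\eps k)J_t(x+k)J_{t'}(x'+k).
\end{equation}
To match their notation, note that their function $\Phi_{3D}$ satisfies $\Phi_{3D}(t,q^{-t/2}e^{i\theta})=e^{iF_t(\theta)}$. Expanding $\sqrt{zw}/(z-w)$ as a geometric series gives $K$ up to the factor $q^{(tx-t'x')/2}$, which cancels in determinants. They also show that $\lambda(t)$ follows a Schur measure, and the Cauchy identity then gives
\begin{equation}\label{slice}
\E z^{|\lambda(t)|}=\exp\Bigl(\sum_{l\ge1}c_l(t)^2\,\frac{z^l-1}{l}\Bigr).
\end{equation}

A {\it local function} $f_v$ is a fixed real polynomial in finitely many of the variables $\eta_{v+u}$, $u\in\Lambda$. For fixed $\Delta\ge1$, a weight $w:\Lambda\to[-\Delta,\Delta]$ is {\it $\Delta$-admissible} if it vanishes for $|t|>\Delta/\eps$, and if on each slice it is $\Delta\eps$-Lipschitz and supported in some interval of length $\Delta/\eps$. The rest of the section proves the following two propositions.

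\begin{prop}\label{PropLocal}
Let $S:=\sum_{i=1}^m\sum_vw_i(v)f^i_v$, where the $f^i$ are local functions and the $w_i$ are $\Delta$-admissible.

\smallskip\noindent
(1) If the $w_i$ vanish outside a set of $N$ slices, then $\Var S\ll N/\eps$. The implied constant depends only on $\Delta$ and the $f^i$.

\smallskip\noindent
(2) Suppose that the $w_i$ vanish for $|v|>\Delta/\eps$, and that $w_i(v)-\varphi_i(\eps v)\to0$ uniformly for fixed continuous functions $\varphi_i$. Then $\eps^2\E S$ converges, and the moments of $\eps(S-\E S)$ converge to those of a centered, possibly degenerate, normal law.
\end{prop}

Let $\mathcal F_\Delta$ be the $\sigma$-algebra generated by the $\lambda(t)$ with $t\le\lceil\Delta/\eps\rceil$.

\begin{prop}\label{PropArms}
There is an absolute constant $B_0\ge3$ for which the following hold.

\smallskip\noindent
(1) Outside a negligible event, every excited site has $|t|,|x|\le\ell^2/\eps$, and every excited site with $|\eps x|\ge B_0$ has $|\eps t|\le|\eps x|^{-6}$.

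\smallskip\noindent
(2) For each $\Delta\ge1$ there is a $c>0$ such that, outside a negligible event in $\mathcal F_\Delta$,
$$
\bigl|\E\bigl(e^{i\theta|\omega|}\mid\mathcal F_\Delta\bigr)\bigr|\le\exp\bigl(-c\min(\theta^2\eps^{-4},\eps^{-2})\bigr)\qquad(|\theta|\le\pi).
$$
\end{prop}

\subsection{Proof of Proposition~\ref{PropLocal}}

We expand cumulants into permutations, as Kenyon \cite{Kenyon} and Boutillier \cite{Bou} do. In place of pointwise asymptotics for $K$ we use operator estimates, which remain valid at the frozen boundary and in the vertical arm.

For $f\in\ell^2(\HH)$ put $\widehat f(\theta):=\sum_xf(x)e^{ix\theta}$. The symmetric matrix $U_t(x,k):=J_t(x+k)$ acts by $\widehat{U_tf}(\theta)=e^{iF_t(\theta)}\widehat f(-\theta)$, so it is an orthogonal involution. For a function $\gamma$ on $\R$, let $\gamma(\eps\,\cdot)$ denote multiplication by $\gamma(\eps k)$. The block of $K$ between the slices $t$ and $s$ is then
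$$
K_{t,s}=U_t\,g_{t-s}(\eps\,\cdot)\,U_s .
$$
For $\tau\in\R$ and $\xi:=e^{-|\tau|/2}$, we set
$$
W_\tau(\theta):=-2\log|1-\xi e^{i\theta}|,\qquad\Theta_\tau(\theta):=\sgn(\tau)\arg(1-\xi e^{i\theta}).
$$

\begin{lemma}\label{LemmaU}
Suppose that $|t|\ll1/\eps$, and that $s=t-r$ for a fixed integer $r$.

\smallskip\noindent
(1) If $I$ is an interval of length $L\ge1$, then $\sum_{m\in I}J_t(m)^2\ll(\eps L)^{1/8}$.

\smallskip\noindent
(2) Let $\gamma$ be bounded, and continuous away from $0$. If $\eps t\to\tau\ne0$ and $\eps x\to\chi$, then in $L^2$ we have
$$
e^{-ix\theta}\bigl(U_t\gamma(\eps\,\cdot)U_s\one_x\bigr)^{\wedge}(\theta)\longrightarrow e^{ir\Theta_\tau(\theta)}\gamma(W_\tau(\theta)-\chi).
$$

\smallskip\noindent
(3) Let $b$ be supported in an interval of length $O(1)$, with $|b(u)-b(u')|\ll|u-u'|^{1/8}$. Then for all $k\in\HH$ and $M\ge1$ we have
$$
\sum_{|k'-k|>M}\bigl|\bigl(U_tb(\eps\,\cdot)U_s\bigr)(k',k)\bigr|^2\ll M^{-1/20}.
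$$
\end{lemma}

\begin{proof}
Let $E_y$ be multiplication by $e^{i\eps yk}$. Since $F_s$ is odd, we have
\begin{equation}\label{conj}
(U_tE_yU_sf)^\wedge(\theta)=e^{i\Psi(\theta)}\widehat f(\theta-\eps y),\qquad\Psi(\theta):=F_t(\theta)-F_s(\theta-\eps y).
\end{equation}
The function $\Psi$ has mean zero, and for $l\ne0$ its Fourier coefficients are
\begin{equation}\label{coeff}
\Psi_l=\frac{c_{|l|}(t)-c_{|l|}(s)e^{-il\eps y}}{il},\qquad|\Psi_l|\le\frac{|r|+|y|}{|l|}.
\end{equation}

(1) Take $s=t$. By \eqref{conj}, the sum $\sum_mJ_t(m)^2e^{i\eps ym}$ is the mean of $e^{i\Psi}$. The coefficient $\Psi_l$ differs from the coefficient $yq^{|lt|/2}/|l|$ of $yW_{\eps t}$ by $O\bigl(|y/l|\min(1,\eps|l|(1+|y|))\bigr)$. Hence
$$
\|\Psi-yW_{\eps t}\|_2\ll|y|\sqrt{\eps(1+|y|)}.
$$
Write $I=[m_0,m_0+L]$ and $\delta:=\eps L$; we may assume that $\delta\le1$. The Fej\'er kernel $\vartheta(u):=\int_{-1}^1(1-|y|)e^{iyu}dy$ is nonnegative, is $\gg1$ on $[0,1]$, and is $O(1/(1+u^2))$. Therefore
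$$
\sum_{m\in I}J_t(m)^2\ll\sum_mJ_t(m)^2\vartheta\Bigl(\frac{m-m_0}{L}\Bigr)\ll\int_{-\pi}^{\pi}\vartheta\Bigl(\frac{W_{\eps t}(\theta)-\eps m_0}{\delta}\Bigr)d\theta+\eps^{1/2}\delta^{-3/2}.
$$
Since $q^{|t|/2}\gg1$, confining $W_{\eps t}(\theta)$ to an interval of length $\delta$ confines $\cos\theta$ to one of length $O(\delta)$. The integral is thus $O(\delta^{1/2})$. This gives the bound $O(\delta^{1/2})$ for $\delta\ge\eps^{1/4}$. For $\eps\le\delta<\eps^{1/4}$, enlarging $I$ gives $O(\eps^{1/8})=O(\delta^{1/8})$.

(2) For fixed $y$, each $\Psi_l$ converges to the corresponding coefficient of $r\Theta_\tau+yW_\tau$. By \eqref{coeff}, $\Psi$ converges to this function in $L^2$. So \eqref{conj} proves the claim when $\gamma$ is a finite linear combination of the functions $e^{iyu}$. In particular, the probability measure with mass $J_s(x+k)^2$ at $\eps k$ converges weakly to the law of $W_\tau(\theta)-\chi$ for uniform $\theta$, which has no atoms. For general $\gamma$ and any such combination $\gamma_0$, we deduce that
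$$
\|U_t(\gamma-\gamma_0)(\eps\,\cdot)U_s\one_x\|^2=\sum_k|\gamma-\gamma_0|^2(\eps k)J_s(x+k)^2\longrightarrow\frac1{2\pi}\int_{-\pi}^\pi|\gamma-\gamma_0|^2(W_\tau(\theta)-\chi)\,d\theta .
$$
The last quantity can be made arbitrarily small by the choice of $\gamma_0$.

(3) Convolving $b$ with the Fej\'er kernel at scale $1/N$ gives $b_N(u)=\int_{-N}^Nb_N^*(y)e^{iyu}dy$, with $|b_N^*|\ll1$ and $\|b-b_N\|_\infty\ll N^{-1/8}$. For $|y|\le N$, \eqref{coeff} gives
$$
\|e^{i\Psi(\cdot+\delta)}-e^{i\Psi}\|_2^2\le\|\Psi(\cdot+\delta)-\Psi\|_2^2\ll N^2\delta .
$$
Averaging over $0\le\delta\le2/M$ shows that the Fourier coefficients of $e^{i\Psi}$ with index outside $[-M,M]$ have $\ell^2$-norm $O(NM^{-1/2})$. By \eqref{conj}, the square root of the sum in (3) is $O(N^{-1/8}+N^2M^{-1/2})$. We take $N=M^{1/5}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropLocal}]
All slices below have $|t|\ll1/\eps$. Each block $K_{t,s}$ has operator norm at most $1$. For $r=t-s\neq0$, we cut $\HH$ into intervals of length $\max(1,1/\eps|r|)$ and apply Lemma~\ref{LemmaU} (1) to get $\sum_k|g_r(\eps k)|J_t(x+k)^2\ll|r|^{-1/8}$. The same holds for $J_s$. Hence, with $\|\cdot\|_p$ the Schatten norm,
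\begin{equation}\label{Kbounds}
|K_{t,s}(x,x')|+\sum_{x''}K_{t,s}(x,x'')^2+\sum_{x''}K_{t,s}(x'',x')^2\ll|r|^{-1/8},\qquad\|K_{t,s}\|_2^2\le\frac1{\eps|r|}.
\end{equation}
For all $r$ and all integers $L\ge1$ we also have
\begin{equation}\label{holder}
K_{t,s}(x+L,x'+L)-K_{t,s}(x,x')=\sum_k\bigl(g_r(\eps k-\eps L)-g_r(\eps k)\bigr)J_t(x+k)J_s(x'+k)\ll(\eps L)^{1/8}.
\end{equation}
Indeed, $g_r$ has total variation at most $2$, and each of its increments is multiplied by a sum over $L$ consecutive values of $k$.

\smallskip
{\it The cumulants.} Up to a constant, $S$ is a finite sum of expressions $\sum_vw(v)\prod_{u\in P}\eta_{v+u}$, with $P\subset\Lambda$ finite. Formula \eqref{kernel} remains true for repeated sites if $K(v_i,v_j)$ is replaced by $K(v_i,v_j)-\one_{v_i=v_j,\,i>j}$. To see this, take two consecutive occurrences $i<j$ of a site, subtract row $i$ from row $j$, and expand along row $j$; this deletes the index $j$.

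The $p$th cumulant of $S$ is therefore a finite sum of terms of the following kind. We choose $p$ {\it clusters} $v_1+P_1,\dots,v_p+P_p$, and a permutation $\sigma$ of their disjoint union that connects them all. We multiply $\sgn\sigma$, the $p$ weights, and the entries of $K$ or $K-1$ along $\sigma$, and we sum over $v_1,\dots,v_p$. The steps of $\sigma$ between distinct clusters form a connected multigraph on $p$ vertices. Each vertex has as many incoming as outgoing edges, so there are no bridges.

Suppose that this graph is a $p$-cycle. Then $\sigma$ enters each cluster once, at some $v+u$, and leaves it once, at some $v+u'$, and $-\sgn\sigma$ factors over the clusters. The terms with a given cyclic order of the clusters thus add up to
\begin{equation}\label{trace}
-\Tr(QK_1QK_2\cdots QK_p),\qquad K_j\in\{K,K-1\}.
\end{equation}
Here $Q$ does not depend on $p$ or on the cyclic order. It is a finite sum of {\it pieces}, each of which has its nonzero entries $\beta(v)$ at the places $(v+u,v+u')$, for fixed $u$ and $u'$. The number $\beta(v)$ is a constant multiple of a weight $w(v)$ times a product of entries of $K$ within the cluster.

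Put $U:=\bigoplus_tU_t$. For a piece, let $\widetilde Q_t$ be the block of its conjugate by $U$ that comes from the sites $v$ on slice $t$. As each $U_t$ conjugates a shift to its inverse, $\widetilde Q_t$ equals $U_{t+r}b(\eps\,\cdot)U_{t+r'}$ up to bounded shifts on both sides. Here $r,r'$ are the first coordinates of $u,u'$, and $b(\eps x)=\beta(v)$ is extended by linear interpolation. By \eqref{holder}, Lemma~\ref{LemmaU} (3) applies, and so
\begin{equation}\label{Qtail}
\|\widetilde Q_t\|\ll1,\qquad\sum_{|k'-k|>M}|\widetilde Q_t(k',k)|^2\ll M^{-1/20}.
\end{equation}
In case (2), if $\eps t\to\tau\neq0$, then $b$ converges pointwise by Lemma~\ref{LemmaU} (2), and hence uniformly by equicontinuity. A second application of Lemma~\ref{LemmaU} (2), with $x=k$ fixed, gives a bounded measurable function $m(\tau,\theta)$ such that
\begin{equation}\label{Qlimit}
\widetilde Q_t(k',k)\longrightarrow\frac1{2\pi}\int_{-\pi}^\pi m(\tau,\theta)e^{-i(k'-k)\theta}d\theta .
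\end{equation}

\smallskip
{\it The mean and the variance.} In case (2), $\eps^2\E S$ converges by Lemma~\ref{LemmaU} (2) and bounded convergence. Now let $p=2$, with $v_1$ and $v_2$ on the slices $t$ and $s=t-r$.

For fixed $r$ and $v_1$, the sum over $v_2$ involves a row and a column of blocks of $K$ or $K-1$, together with bounded factors. It is $O(1)$, so each $r$ contributes $O(N/\eps)$. In case (2), suppose that $\eps v_1$ converges to a point with $\tau\ne0$. By Lemma~\ref{LemmaU} (2), the row and the column converge in $\ell^2$ and the other factors converge pointwise. Hence $\eps^2$ times the contribution of each fixed $r$ converges.

It remains to treat $|r|>r_0$, where $r_0$ is a constant that is large compared with the clusters. If the graph has at least four edges, we bound two of them by Cauchy--Schwarz and the others pointwise. By \eqref{Kbounds}, each $r$ contributes $O(N\eps^{-1}|r|^{-5/4})$, which is summable. If the graph has two edges, then we have a finite sum, over pairs of pieces, of expressions
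\begin{equation}\label{twoedges}
\sum_{|t-s|>r_0}\ \sum_{k,k'}\widetilde Q_t(k',k)\,g_{t-s+O(1)}(\eps k)\,\widetilde Q'_s(k,k')\,g_{s-t+O(1)}(\eps k').
\end{equation}
Only $kk'<0$ contributes, and then the two factors $g$ have product at most $e^{-\eps|k-k'||t-s|/4}$ in absolute value. The sum of this bound over $s\ne t$ is $O(1/\eps|k-k'|)$. If $M\le|k-k'|<2M$, then $|k|,|k'|<2M$. By \eqref{Qtail} and $2|ab|\le|a|^2+|b|^2$, these terms contribute
$$
\ll N\cdot M\cdot M^{-1/20}\cdot\frac{1}{\eps M}=\frac{N}{\eps}\,M^{-1/20}.
$$
Summing over dyadic $M$ proves (1). In case (2), $\eps^2$ times the part of \eqref{twoedges} with fixed $k,k'$ converges by \eqref{Qlimit} and bounded convergence. As $N\ll1/\eps$, the tails are uniformly small, and so $\eps^2\Var S$ converges.

\smallskip
We now assume the hypotheses of (2), and show that every cumulant of order $p\ge3$ is $o(\eps^{-p})$. All sites lie in a disc of radius $O(1/\eps)$.

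\smallskip
{\it Graphs other than cycles.} On this disc, let $\mathcal K(v,v')$ be the largest absolute value of an entry of $K$ or $K-1$ that joins a cluster at $v$ and a cluster at $v'$, in either direction. By \eqref{Kbounds}, we have
$$
\mathcal K\ll1,\qquad\|\mathcal K\|_2\ll\eps^{-1}\ell^{1/2},\qquad\max_v\sum_{v'}\mathcal K(v,v')^2\ll\eps^{-7/8}.
$$
The graph contains a cycle of length less than $p$, since a Hamiltonian cycle and one further edge produce one. As it has no bridge, it can be built from that cycle by successively attaching ears, that is, paths whose two (possibly equal) ends are old vertices and whose inner vertices are new. We sum over the ears in reverse order. An ear with no new vertex contributes $O(1)$. An ear with $j\ge1$ new vertices contributes at most
$$
\max_{v,v'}\mathcal K^{j+1}(v,v')\ll\eps^{-7/8}\|\mathcal K\|_2^{j-1}\ll\eps^{-j+1/8}\ell^{j/2}.
$$
The initial cycle, of length $j\ge2$, contributes at most $\|\mathcal K\|_2^j$. Some ear has a new vertex, so the total is $O(\eps^{-p+1/8}\ell^{p/2})$.

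\smallskip
{\it Cycles.} Let $K'$ be $K$ without its blocks $K_{t,t}$. Each $K_j-K'$ has bounded operator norm, and on the disc $K_j$ and $K'$ have Hilbert--Schmidt norm $O(\eps^{-1}\ell^{1/2})$. Replacing every $K_j$ by $K'$ therefore changes \eqref{trace} by $O(\eps^{1-p}\ell^{p/2})$. So it suffices to prove that $\eps^p\Tr(QK')^p\to0$.

We have $UK'U=\bigoplus_{k\in\HH}G_k$, where $G_k(t,s)=g_{t-s}(\eps k)\one_{t\ne s}$ acts on $O(1/\eps)$ slices. Since $\|\eps G_k\|\ll|k|^{-1}$ and $\|\eps G_k\|_2^2\ll|k|^{-1}$, we get
$$
\|\eps G_k\|_p^p\ll|k|^{1-p},
$$
which is summable. By H\"older's inequality, replacing $G_k$ by $e^{-\delta|k|}G_k$ changes $\eps^p\Tr(QK')^p$ by an amount that tends to $0$ with $\delta$, uniformly in $\eps$. For fixed $\delta>0$, \eqref{Qlimit} and dominated convergence show that the modified quantity tends to
\begin{equation}\label{integral}
\int\prod_{j=1}^pm(\tau_j,\theta_j)\,\mathcal G_\delta(\tau_j-\tau_{j+1},\theta_j-\theta_{j+1})\,\frac{d\tau_jd\theta_j}{2\pi}.
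\end{equation}
Here the indices are cyclic, $m$ is summed over the pieces and has compact support, and
$$
\mathcal G_\delta(\tau,\theta):=\sum_{k\in\HH}g_\tau(k)e^{-\delta|k|+ik\theta}=\frac1{2\sinh\frac12\bigl(\frac\tau2+\delta\sgn\tau-i\theta\bigr)}.
$$
We have $|\mathcal G_\delta|\le|\mathcal G_0|$, and $\mathcal G_0$ has a singularity of order $1/\text{distance}$ on a two-dimensional cylinder. A cyclic product of $p\ge3$ such kernels is locally integrable, so we may let $\delta\to0$ in \eqref{integral}. With $z_j:=e^{\tau_j/2-i\theta_j}$, the product of the $\mathcal G_0$ is $\prod_jz_j/(z_j-z_{j+1})$. The other factors are symmetric in the $p$ points, so we may average over cyclic orders.

This average vanishes, by an identity that is also used in \cite{Kenyon}. Inserting $z_p$ between consecutive points $z,z'$ of a cycle on the other points multiplies $\prod_j(z_j-z_{j+1})^{-1}$ by $(z-z_p)^{-1}-(z'-z_p)^{-1}$, and these factors sum to zero around the cycle. This proves (2).
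\end{proof}

\subsection{Proof of Proposition~\ref{PropArms}}

We need an inequality for the multiset $\mathcal H(\lambda)$ of hook lengths of an ordinary partition.

\begin{lemma}\label{LemmaHooks}
If $\lambda$ is a partition of $N\ge2$ and $|\theta|\le\pi$, then
$$
\sum_{h\in\mathcal H(\lambda)}(1-\cos h\theta)\gg N\min(1,N\theta^2).
$$
\end{lemma}

\begin{proof}
Let $\eta_x$ be the indicator of $\{\lambda_i-i+\frac12\}$, and put $d_x:=\eta_x-\eta_{x+1}$. The number $N_h$ of hooks of length $h$ counts the $x$ with $\eta_x=0$ and $\eta_{x+h}=1$. Hence $\sum_x(\eta_x-\eta_{x+h})^2=2N_{|h|}+|h|$ for all $h\in\Z$. The second difference of the left side in $h$ is $2\sum_xd_xd_{x+h}$. Taking Fourier series, we get
$$
1-2|1-e^{i\theta}|^2\sum_{h\in\mathcal H(\lambda)}\cos h\theta=\Bigl|\sum_xd_xe^{ix\theta}\Bigr|^2\ge0 .
$$
So the sum in the lemma is at least $N-\pi^2/8\theta^2$, which is at least $N/2$ when $|\theta|\ge2/\sqrt N$. For smaller $\theta\ne0$, we apply this to $j\theta$ with $j=\lceil2/(|\theta|\sqrt N)\rceil$, and use $1-\cos ju\le j^2(1-\cos u)$.
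\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropArms}]
(1) By \eqref{slice}, we have $\PP(\lambda(t)\neq\emptyset)\le\sum_lc_l(t)^2\ll\eps^{-2}q^{|t|}$. This disposes of $|t|>\ell^2/\eps$. By \eqref{kernel}, a site is excited with probability at most $\sum_{|m|>|x|}J_t(m)^2$. Shifting the contour by $\pm is$ gives
$$
|J_t(m)|\le\exp\Bigl(2\sum_{l\ge1}c_l(t)\frac{\sinh ls}{l}-s|m|\Bigr).
$$
For $s=\eps/4$ we have $2c_l(t)\sinh ls\le e^{-ls}$, so $|J_t(m)|\ll\eps^{-1}e^{-\eps|m|/4}$. This disposes of $|x|>\ell^2/\eps$.

Finally, let $y:=|\eps x|\in[B_0,\ell^2]$ and $|\eps t|>y^{-6}$. We take $s=y^{-6}/4$, so that $c_l(t)\le e^{-2ls}/\eps l$. If $B_0$ is large, then
$$
2\sum_{l\ge1}c_l(t)\frac{\sinh ls}{l}\le\frac{2s}{\eps}\log\frac1{1-e^{-s}}\le\frac{s|x|}2 .
$$
Thus $|J_t(m)|\le e^{-s|m|/2}$ for $|m|>|x|$. Since $s|x|\ge1/(4\eps\ell^{10})$, a union bound completes the proof of (1).

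(2) Let $t_0:=\lceil\Delta/\eps\rceil$ and $\lambda:=\lambda(t_0)$. Given $\mathcal F_\Delta$, the later slices form an interlacing chain $\lambda\succ\lambda(t_0+1)\succ\cdots$. The generating function of these chains by $\sum_{t>t_0}|\lambda(t)|$ is (see Corollary 7.21.3 of \cite{Stanley})
$$
s_\lambda(1,q,q^2,\dots)=q^{\sum_i(i-1)\lambda_i}\prod_{h\in\mathcal H(\lambda)}\frac1{1-q^h}.
$$
It follows that
$$
\bigl|\E\bigl(e^{i\theta|\omega|}\mid\mathcal F_\Delta\bigr)\bigr|^2=\prod_{h\in\mathcal H(\lambda)}\Bigl(1+\frac{2q^h(1-\cos h\theta)}{(1-q^h)^2}\Bigr)^{-1}.
$$
By (1), outside a negligible event all hook lengths of $\lambda$ are at most $2B_0/\eps$, and then $q^h\gg1$. By \eqref{slice}, we have $\E2^{-|\lambda|}\le e^{-c_1(t_0)^2/2}$, so outside a negligible event $|\lambda|\ge c_1(t_0)^2/4\gg_\Delta\eps^{-2}$. Both conditions depend only on $\lambda$, and under them Lemma~\ref{LemmaHooks} gives the claim.
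\end{proof}

\section{Proofs of Theorems~\ref{Main1} and \ref{Main2}}\label{Proofs}

We prove Theorem~\ref{Main2} first. We use Fristedt's conditioning device \cite{Fristedt}: given $|\omega|=n$, the measure $\PP$ is uniform. Throughout, $\overline Z:=Z-\E Z$. We let $\mathcal E$ be the event that the conclusion of Proposition~\ref{PropArms} (1) holds for $\omega$ and for its images under all permutations of the axes. Its complement is negligible.

\begin{proof}[Proof of Theorem~\ref{Main2}]
Fix a representative of $C$. Let $f_v=1$ if some translate $C+a$ with $\pr(a)=v$ is counted by $X$, and let $f_v=0$ otherwise. A line parallel to $(1,1,1)$ contains at most one corner and one cocorner, so $X=\sum_vf_v$.

The function $f_v$ is local. Indeed, start from the particle of the column $(i,j)$ on slice $t$. The nearest particles below and above it on slice $t+1$ belong to the columns $(i,j+1)$ and $(i-1,j)$, and there is none above if $i=1$. The same holds on slice $t-1$ for the other two adjacent columns. So the differences between adjacent column heights, truncated at any fixed level, are determined by nearby particles. As $C$ is connected, one particle and boundedly many such differences determine $f_v$. In particular, $f_v=1$ forces a particle within distance $O(1)$ of $v$.

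\smallskip
{\it Removing the cutoffs.} Permuting the axes permutes the three linear forms
$$
h_1:=-\tfrac12h-\tfrac34t,\qquad h_2:=-\tfrac12h+\tfrac34t,\qquad h_3:=h .
$$
Put $\psi_j(y):=\min(1,\max(0,y-j))$. For an integer $B\ge B_0+1$, let
$$
X_B:=\sum_vf_v\prod_{i=1}^3\bigl(1-\psi_B(\eps h_i)\bigr).
$$
The weight is supported on a triangle, and Proposition~\ref{PropLocal} (2) applies to $X_B$. On $\mathcal E$, for small $\eps$, we have
\begin{equation}\label{arm}
f_v=1\ \text{ and }\ \eps h\ge B_0+1\quad\Longrightarrow\quad\eps h\le\ell^2+1\ \text{ and }\ |\eps t|\le2(\eps h-1)^{-6}.
\end{equation}
In that case $h_1,h_2<0$. By symmetry, on $\mathcal E$ we get $X-X_B=\sum_{i=1}^3\sum_v\psi_B(\eps h_i)f_v$. By \eqref{arm}, the term with $i=3$ agrees on $\mathcal E$ with
$$
Y_3:=\sum_{B<j\le\ell^2+2}\ \ \sum_{v:\,|\eps t|\le2(j-2)^{-6}}(\psi_{j-1}-\psi_j)(\eps h)\,f_v .
$$
The $j$th weight is $2$-admissible and lives on $O(j^{-6}/\eps)$ slices. Proposition~\ref{PropLocal} (1) and the triangle inequality give, for $i=3$,
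\begin{equation}\label{Ybounds}
\|\eps\overline{Y_i}\|_{L^2}\ll\sum_{j>B}j^{-3}\ll B^{-2},\qquad0\le\eps^2Y_i\ll B^{-5}.
\end{equation}
We define $Y_1$ and $Y_2$ in the same way after permuting the axes, so that they also satisfy \eqref{Ybounds}. Since $X\ll1+|\omega|$, \eqref{volume} shows that $X-X_B-Y_1-Y_2-Y_3\to0$ in $L^2$.

We treat the volume similarly. We have $\eps|\omega|=\sum_v\eps x\,(\eta_v-\one_{x<0})$. Let $V_B$ be this sum with the extra factor $(1-\psi_B(|\eps t|))(1-\psi_B(|\eps x|))$. Up to a constant, it is covered by Proposition~\ref{PropLocal} (2), and
$$
\eps|\omega|-V_B=\eps\sum_t\psi_B(|\eps t|)\,|\lambda(t)|+\sum_v\bigl(1-\psi_B(|\eps t|)\bigr)\psi_B(|\eps x|)\,\eps x\,(\eta_v-\one_{x<0}).
$$
By \eqref{slice}, $\Var|\lambda(t)|=\sum_ll\,c_l(t)^2\ll\eps^{-2}q^{|t|}$ for $|\eps t|\ge1$. So the first sum has standard deviation $O(e^{-B/2}/\eps)$. Only excited sites contribute to the second sum, and we cut it up like $Y_3$, separately for each sign of $x$. The $j$th weight now carries a factor $O(j)$, so the standard deviation is $\ll\sum_{j>B}j^{-2}/\eps\ll1/(B\eps)$.

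Consequently, as $\eps\to0$, the pair $(\eps\overline X,\eps^2\overline{|\omega|})$ is within $O(1/B)$ in $L^2$ of $(\eps\overline{X_B},\eps\overline{V_B})$. The latter has a Gaussian limit by Proposition~\ref{PropLocal} (2) and the Cram\'er--Wold device, and the limiting covariance matrices form a Cauchy sequence in $B$. Therefore $(\eps\overline X,\eps^2\overline{|\omega|})$ converges, together with its second moments, to a centered Gaussian vector. We call its covariance matrix $\Sigma$, so that $\Sigma_{22}=6\zeta(3)$. The same holds with $X_B$ in place of $X$, with matrices $\Sigma^B\to\Sigma$. By \eqref{Ybounds}, the limit $\lim_\eps\eps^2\E X=\lim_B\lim_\eps\eps^2\E X_B$ also exists.

\smallskip
{\it Fixing the volume.} We take $q$ to be the saddle point, defined by $\E|\omega|=n$. Then $\eps\sim(2\zeta(3)/n)^{1/3}$. Fourier inversion gives
$$
\eps^{-2}\,\E\bigl(e^{is\eps\overline{X_B}}\one_{|\omega|=n}\bigr)=\frac1{2\pi}\int_{|u|\le\pi\eps^{-2}}\E\,e^{is\eps\overline{X_B}+iu\eps^2(|\omega|-n)}\,du .
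$$
The variable $X_B$ is $\mathcal F_\Delta$-measurable for some $\Delta=\Delta(B)$. By Proposition~\ref{PropArms} (2), the integrand is at most $e^{-cu^2}+O(\eps^3)$ in absolute value. The right side therefore tends to
$$
\frac1{\sqrt{2\pi\Sigma_{22}}}\exp\Bigl(-\frac{s^2}2\Bigl(\Sigma^B_{11}-\frac{(\Sigma^B_{12})^2}{\Sigma_{22}}\Bigr)\Bigr).
$$
The case $s=0$ gives $\PP(|\omega|=n)\asymp\eps^2$, so negligible events remain negligible after conditioning. Dividing by this case, we see that $\eps\overline{X_B}$ is asymptotically normal under the uniform measure.

Proposition~\ref{PropArms} (2) also gives $\PP(|\omega|=n\mid\mathcal F_\Delta)\ll_\Delta\eps^2$ outside a negligible event. Hence every $\mathcal F_\Delta$-measurable $Z$ with $0\le Z\le\eps^{-O(1)}$ satisfies
$$
\E(Z\mid|\omega|=n)\ll_\Delta\E Z+o(1).
$$
With $Z=(\eps\overline{X_B})^4$, this shows that the first two conditional moments of $\eps\overline{X_B}$ converge to those of its limit. With $Z=(\eps\overline{Y_3})^2$ and $\Delta=2$, it shows that \eqref{Ybounds} persists under the uniform measure for $Y_3$, and hence by symmetry for $Y_1$ and $Y_2$. We now let $B\to\infty$. Under the uniform measure, $\eps\overline X$ converges, with its first two moments, to the centered normal law of variance
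\begin{equation}\label{condvar}
\Sigma_{11}-\frac{\Sigma_{12}^2}{\Sigma_{22}}=\lim_{\eps\to0}\eps^2\Var\Bigl(X-\frac{\Sigma_{12}}{\Sigma_{22}}\,\eps|\omega|\Bigr).
\end{equation}
The argument applies equally to linear combinations of hook counts, which gives joint normality. Deleting a hook is a bijection showing that $\E R_C=q^{|C|}\E A_C$, so $R_C$ and $A_C$ have the same constant $\rho_C=(2\zeta(3))^{-2/3}\lim\eps^2\E X$. This proves (1), except for the positivity of the constants.

\smallskip
{\it The density of corners.} For $X=R_\square$ we have
$$
f_v=\eta_v\bigl(1-\eta_{v+(1,-1/2)}\bigr)\bigl(1-\eta_{v+(-1,-1/2)}\bigr).
$$
Suppose that $\eps t\to\tau>0$ and $\eps x\to\chi$. In the coordinates $(t,x)$, the three sites have offsets $(0,0)$, $(1,0)$ and $(-1,-1)$. If $1$, $\xi=e^{-\tau/2}$ and $e^{-\chi/2}$ are not the sides of a nondegenerate triangle, then by Lemma~\ref{LemmaU} (2) the particle density tends to $0$ or $1$, and so $\E f_v\to0$. Otherwise, let $\theta_1,\theta_2,\theta_3$ be the angles opposite $e^{-\chi/2}$, $\xi$ and $1$, and put $z:=\xi e^{i\theta}$. Up to factors that cancel in determinants, the same lemma shows that $K_{t+r,t}(x+d,x)$ tends to
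$$
\frac1{2\pi}\int_{|\theta|<\theta_1}(1-z)^rz^{-d}d\theta\quad(r\ge0),\qquad-\frac1{2\pi}\int_{\theta_1<|\theta|\le\pi}(1-z)^rz^{-d}d\theta\quad(r<0).
$$
Put $s_1:=\sin\theta_2\sin\theta_3/\sin\theta_1$, and define $s_2$ and $s_3$ cyclically. We evaluate the integrals using the law of sines, and we subtract $1$ from the diagonal entries of the two empty sites. This gives
$$
\pi^3\,\E f_v\longrightarrow\det\begin{pmatrix}\theta_1&-\theta_3&s_2-\theta_1\\ \theta_1-s_3&\theta_1-\pi&s_2+s_3-2\theta_1\\ \theta_2&s_1&\theta_1-\pi\end{pmatrix}=2\theta_1\theta_2\theta_3+\sum_{i=1}^3\theta_i^2s_i-\prod_{i=1}^3\sin\theta_i .
$$
Since $\tau=2\log(\sin\theta_3/\sin\theta_2)$ and $\chi=2\log(\sin\theta_3/\sin\theta_1)$, we have $d\tau\,d\chi=4\,d\theta_1d\theta_2$. The region $\tau>0$ corresponds to $\theta_2<\theta_3$, and the region $\tau<0$ contributes equally by reflection. So we integrate over the whole simplex $\theta_1+\theta_2+\theta_3=\pi$. For fixed $\theta_1$, the integral of $\sin\theta_2\sin\theta_3$ is $\frac12(\sin\theta_1+(\pi-\theta_1)\cos\theta_1)$. Using also $\int_0^\pi\theta^2(\pi-\theta)\cot\theta\,d\theta=-\frac{3\pi}2\zeta(3)$, we find that
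$$
\iint\theta_1\theta_2\theta_3=\frac{\pi^5}{120},\qquad\iint\theta_i^2s_i=\frac{\pi^3}6-\frac{3\pi\zeta(3)}4,\qquad\iint\prod_i\sin\theta_i=\frac{3\pi}8 .
$$
Hence $\lim\eps^2\E R_\square=2+\frac{\pi^2}{15}-\frac{18\zeta(3)+3}{2\pi^2}$, which is (2).

\smallskip
{\it Positivity.} We use a local surgery in the spirit of Kesten's pattern theorem \cite{Kesten}. Write $C=\nu\setminus\mu$, translated so that the least box of $\nu$ is the origin and $\nu\subset\{0,\dots,d\}^3$. Put $m:=10(d+1)$ and $\Gamma:=\{0,\dots,m\}^3$. Call a cube $a+\Gamma\subset\N^3$ {\it free} if both $\omega\setminus(a+\Gamma)$ and $\omega\cup(a+\Gamma)$ are plane partitions. This depends only on the boxes adjacent to the cube, and a free cube may be refilled with any downward closed subset. We claim that the expected number of free cubes is $\gg\eps^{-2}$.

For $X=R_\square$, choose $B$ with $\E X_B\gg\eps^{-2}$. The coordinates of a corner counted by $X_B$ differ by $O(1/\eps)$, and their product is at most $|\omega|$. Also $X_B\ll\eps^{-2}$, and $\PP(|\omega|>3\eps^{-3})\to0$. So for some $L\asymp1/\eps$, the expected number of corners in $[1,L]^3$ is $\gg\eps^{-2}$.

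Call such a corner $a=(i,j,k)$ {\it steep} if $\omega_{i+m,j+m}<k-N$, or if this holds after permuting the axes. At most $2mL$ progressions with step $(m,m)$ cover $[1,L]^2$, and the heights decrease weakly along each of them. Hence there are at most $6mL^2/N$ steep corners, and for a large constant $N$ we may discard them. If $a$ is not steep, then adding all boxes below $a+(m,m,m)$ alters $\omega$ only within $a+[-N,m]^3$, and it makes $a+\Gamma$ free. This map on pairs $(\omega,a)$ has bounded fibers and changes $q^{|\omega|}$ by a bounded factor. The claim follows.

Choose a residue class of $a$ modulo $3m\Z^3$ that contains $\gg\eps^{-2}$ free cubes in expectation, and condition on $\omega$ outside the cubes of this class. Their fillings become independent. Both $X$ and $|\omega|$ are then sums of a constant and of contributions from the individual cubes.

In a free cube, compare the filling $\Gamma\setminus(b+\Z_{\ge0}^3)$, where $b:=(3d+3)(1,1,1)$, with its union with $b+\nu$. Only the translates of $C$ that meet or touch $b+\nu$ can change status, and they lie with their neighbors in the interior of $\Gamma$. None of them is removable in the first filling, which has no corner there. In the second filling $b+C$ is removable. So the two fillings give different values of $R_C$, and each has conditional probability $\gg1$. For $A_C$, we use the complements of the fillings for $-C$, reflected in the center of the cube. A filling changes $\eps|\omega|$ by only $O(\eps)$. Each free cube therefore contributes $\gg1$ to the conditional mean of $X$, and $\gg1$ to the conditional variance of the variable in \eqref{condvar}. This gives $\rho_C>0$ and $\sigma_X>0$.
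\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main1}]
We first verify \eqref{hookformula}, following \cite{RS}. Let $\mathcal I:=\N^3\setminus\omega$, and let $e_1,e_2,e_3$ be the unit vectors. A homomorphism of degree $\alpha\in\Z^3$ sends the monomial $u\in\mathcal I$ to a multiple of the monomial $u+\alpha$. Linearity says that the multiplier is constant on each connected component $D$ of
$$
\{u\in\mathcal I:u+\alpha\notin\mathcal I\},
$$
and that it vanishes unless $D+\alpha\subset\omega$. So $T(\omega)$ counts the pairs $(D,\alpha)$ in which $D$ is a component with $D+\alpha\subset\omega$. A connected set $D\subset\mathcal I$ with $D+\alpha\subset\omega$ is a full component exactly when $D$ is closed downwards in $\mathcal I$ and $D+\alpha$ is closed upwards in $\omega$. This means that $D$ is addable and $D+\alpha$ is removable, which gives \eqref{hookformula}.

The {\it width} of a shape is the largest number of values that one coordinate takes on it. We claim that for any finite $\mathcal N\subset\Lambda$,
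\begin{equation}\label{count}
\#\bigl\{(D,\alpha):\ \pr(D),\,\pr(D+\alpha)\subset\mathcal N,\ \ D\text{ has width}\ge M\bigr\}\le\frac{3|\mathcal N|^2}{M}.
\end{equation}
By symmetry, it suffices to prove the bound $|\mathcal N|^2/M$ for the pairs in which $D$ meets at least $M$ horizontal layers. In each such layer, pick $u\in D$ with $u_1-u_2$ maximal. Then $u+e_1$ and $u-e_2$ are not in $D$. As $D$ is a full component, we get
$$
u\in\mathcal I,\quad u-e_2\notin\mathcal I,\qquad u+\alpha\in\omega,\quad u+\alpha+e_1\notin\omega .
$$
A line parallel to $(1,1,1)$ contains at most one point with the first two properties, and at most one with the last two. So the pair $(\pr(u),\pr(u+\alpha))\in\mathcal N^2$ determines $u$ and $\alpha$, and hence $D$. Each $(D,\alpha)$ uses at least $M$ such pairs, which proves \eqref{count}.

Take $\eps$ at the saddle point as before, and assume $\mathcal E$, which holds for almost all plane partitions of $n$. All removable and addable hooks then lie in $[1,3\ell^2/\eps]^3$. By \eqref{count}, the pairs of width at least $\ell^9$ number $O(\eps^{-4}/\ell)$.

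For the other pairs, $D$ lies within distance $O(\ell^9)$ of a cocorner, and $D+\alpha$ lies within distance $O(\ell^9)$ of a corner. By \eqref{arm}, the projections of all corners and cocorners are covered by a triangle of side $O(1/\eps)$ and, for each $j\le\ell^2+2$, three rectangles with sides of order $1/\eps$ and $j^{-6}/\eps$. The $O(\ell^9)$-neighborhood of this set has only $O(\eps^{-2})$ sites. A second use of \eqref{count} gives, for every $M\ge1$,
\begin{equation}\label{tail}
n^{-4/3}\sum_{C\text{ of width}\,\ge M}A_C(\omega)R_C(\omega)\ll\frac1M+\frac1{\log n},
\end{equation}
with an absolute implied constant.

By Theorem~\ref{Main2}, $n^{-4/3}A_CR_C\to\rho_C^2$ in probability for each $C$. Applying \eqref{tail} to finite sets of shapes shows that the $\rho_C^2$ with $C$ of width at least $M$ have sum $O(1/M)$. Only finitely many shapes have width less than $M$. Hence $\kappa:=\sum_C\rho_C^2$ is finite, and $n^{-4/3}T(\omega)\to\kappa$ in probability. We have $\kappa\ge\rho_\square^2>0.617$, while \eqref{maximum} and \cite{MR} give $\kappa<2.726$. This proves (1).

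For (2) we use Grassmannians of ideals, as in Iarrobino's construction \cite{Iarrobino}. Almost all $\omega$ have $(\rho_\square+o(1))n^{2/3}$ corners and as many cocorners. The corners on one slice have distinct heights, as do the cocorners, so a slice contains $O(\sqrt n)$ of them. We can thus choose a slice $t_0$ with a proportion $\frac12+o(1)$ of the corners strictly on each side. One side contains at least a proportion $\frac12-o(1)$ of the cocorners. Let $\mathcal A$ be the set of cocorners on that side, and let $\mathcal R$ be the set of corners on the other side.

No box of $\mathcal A$ is adjacent to a box of $\mathcal R$, so $(x,y,z)$ annihilates $I_{\omega\setminus\mathcal R}/I_{\omega\cup\mathcal A}$. Every subspace of dimension $|\mathcal A|$ of this quotient therefore defines an ideal of colength $n$. These ideals form an irreducible family through $I_\omega$ of dimension
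$$
|\mathcal A||\mathcal R|\ge\bigl(\tfrac14\rho_\square^2-o(1)\bigr)n^{4/3}.
$$
Since $\rho_\square^2/4=0.1542\ldots$, this proves (2).
\end{proof}

\end{document}
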